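\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cyc}{\mathcal{C}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Cyclotomic resultants and the existence\\ of number systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which expanding integer polynomials $f$ are the base of a number system
in $\Z[t]/(f)$ with exactly $|f(0)|$ digits. We prove that, for an absolute
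constant $C$, it suffices that
$|\Res(f,\Phi_m)|\ge(\deg f+\log_2|f(0)|)^{C\varphi(m)}$ for all cyclotomic
polynomials $\Phi_m$. There are then infinitely many valid digit sets, both
with and without $0$. The roots of $f$ may be arbitrarily close to the unit
circle, and the number of digits may be polynomial in the degree. A similar
theorem holds for arbitrary expanding integer matrices. The condition is sharp
up to the value of $C$: the result is false for every $C<1/2$.
\end{abstract}

\section{Introduction and results}

Positional notation requires a base and a set of digits, and one may ask which
bases can be supplied with digits at all. In $\Z$, the answer is that every $b$
with $|b|\ge2$ can, except $b=2$. Matula \cite{Matula} and Kov\'acs and
Peth\H{o} \cite{KP} found infinite families of digit sets containing $0$, and
van de Woestijne \cite{vdW} showed that each base with $|b|\ge4$ also has
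infinitely many digit sets without $0$. In higher dimension, even the existence
of a single digit set is an open problem for general bases. This problem is the
subject of the present paper. We use the terminology of \cite{vdW,vdWCRT}.

\begin{defn}
Let $A$ be a nonsingular $n\times n$ integer matrix. A \emph{digit set} for $A$
is a set $\D\subset\Z^n$ with exactly one element in each coset of $A\Z^n$. It
is \emph{valid}, and $(\Z^n,A,\D)$ is a \emph{number system}, if every
$x\in\Z^n$ can be written as
\[
  x=\sum_{i=0}^{\ell-1}A^id_i\qquad(d_i\in\D,\ \ell\ge1).
\]
A digit set for a monic nonconstant polynomial $f\in\Z[t]$ is a digit set for
multiplication by $t$ on $\Z[t]/(f)$. We call $A$, or $f$, \emph{expanding} if
all its eigenvalues, or roots, have absolute value greater than $1$.
\end{defn}

For irreducible $f$ with root $\alpha$, these are the number systems on base
$\alpha$ in the ring $\Z[\alpha]$.

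Two necessary conditions for a valid digit set containing $0$ are classical.
The matrix $A$ must be expanding \cite{Vince}, and we must have
$\det(1-A)\ne\pm1$, since otherwise each digit produces a fixed point of the
division algorithm. Steidl \cite{Steidl} proved that these conditions are
sufficient in the Gaussian integers, and K\'atai \cite{Katai} did so in the
rings of integers of all imaginary quadratic fields.

In arbitrary dimension, the closest earlier result is the theorem of Germ\'an
and Kov\'acs \cite{GK}: a valid digit set exists if every eigenvalue of $A$ has
absolute value greater than $2$ (see also \cite{Curry}). This requires more
than $2^n$ digits. Other criteria concern special bases, such as polynomials
whose constant term dominates the other coefficients \cite{AR,ST}, translates
of a polynomial by a large integer \cite{EGPT}, and block diagonal or product
constructions \cite{Kovacs,vdWCRT}. If several digits per coset are allowed,
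the existence problem is solved; see \cite{JT}.

Our goal is to replace the condition on the eigenvalues by an arithmetic
condition, of the same kind as the necessary condition $|f(1)|\ge2$. Let
$\Phi_m$ denote the $m$-th cyclotomic polynomial. The main result, Theorem
\ref{ThmPoly}, states that there is an absolute constant $C$ with the following
property. \emph{Every expanding polynomial $f$ of degree $n$ with
\begin{equation}\label{EqMain}
  |\Res(f,\Phi_m)|\ \ge\ \bigl(n+\log_2|f(0)|\bigr)^{C\varphi(m)}
  \qquad\text{for all }m\ge1
\end{equation}
has infinitely many valid digit sets containing $0$, and infinitely many
without $0$.} In particular, it suffices that $|f(z)|\ge(n+\log_2|f(0)|)^C$ on
the unit circle. Theorem \ref{ThmMatrix} gives a version for all expanding
matrices, and hence for bases in any order of a number field.

In Section 2, we fix notations. In Section 3, we use the geometry of numbers to
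find a first digit set, whose digits have almost no influence on a certain
character of the later remainders. This resembles noise shaping in
sigma--delta quantisation. The first digit set need not be valid, but we find
a short list of small corrections which, applied in a fixed order, lead all
relevant points to $0$. In Section 4, we build into the digits a binary counter
that applies these corrections. Its memory comes from a device of
\cite{Matula,KP,vdW}: a digit $d-A^ku$ acts like $d$, and adds $u$ to the
remainder $k$ steps later.

Section 5 shows that a power of the degree is really needed in \eqref{EqMain}:
the theorem fails for every $C<1/2$ (Theorem \ref{ThmSharp}). In particular,
the two classical conditions are not sufficient in general. We do not obtain a
complete classification. Our constant $C$ is large, and the problem remains
open in general for bases with a small cyclotomic resultant.

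\section{Digit sets and their cycles}

\subsection{Notations}

Throughout, $A$ is an expanding $n\times n$ integer matrix, and $q=|\det A|$.
Elements of $\Z^n$ are columns, and $\Lambda$ is the lattice of integer rows of
length $n$. We write $|\cdot|$ for the Euclidean norm and its operator norm,
and $\|\xi\|$ for the distance from $\xi\in\R$ to the nearest integer.

The \emph{dynamic mapping} of a digit set $\D$ is $T(x)=A^{-1}(x-d)$, where $d$
is the digit congruent to $x$ modulo $A\Z^n$. Every orbit of $T$ is bounded,
and so ends in a cycle. The union of the cycles is the \emph{attractor}. A
vector $x$ has an expansion of length $\ell$ if and only if $T^\ell(x)=0$.
Hence, as in \cite[Section 2.1]{vdW}, the set $\D$ is valid if and only if $T$
has exactly one cycle and this cycle contains $0$.

We index periodic sequences by $\tau\in\Z$. If $(x_\tau)$ is periodic and
$x_\tau=a_\tau+Ax_{\tau+1}$ for all $\tau$, then iterating backwards gives
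\begin{equation}\label{EqCycle}
  x_\tau=-\sum_{i\ge1}A^{-i}a_{\tau-i}.
\end{equation}

Let $s\ge2$ be an integer such that $n\le s$ and the entries of $A$ are at most
$2^s$ in absolute value. Put
\[
  \Gamma=\sum_{m\ge0}(m+1)^3\,|A^{-m-1}|.
\]

\begin{lem}\label{LemGamma}
We have $\Gamma\le2^{O(s^4)}$, with an absolute implied constant.
\end{lem}

\begin{proof}
We have $|A|\le4^s$, and so $q\le4^{s^2}$. Let $\alpha_1,\dots,\alpha_n$ be the
eigenvalues. The product $\prod_{i,j}(\alpha_i\alpha_j-1)$ is a nonzero
integer, so $\prod_{i,j}|1-(\alpha_i\alpha_j)^{-1}|\ge q^{-2n}$. Each factor is
at most $2$, and $1-|\alpha_i|^{-2}$ is one of the factors. Therefore
\[
  1-|\alpha_i|^{-1}\ge2^{-n^2}q^{-2n}\ge2^{-5s^3}.
\]
The norm $\sum(m+1)^3|a_m|$ on power series $\sum a_mt^m$ is
submultiplicative, and $\Gamma$ is the norm of
$(A-t)^{-1}=\adj(A-t)\prod_i(\alpha_i-t)^{-1}$. The adjugate has norm at most
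$2^{O(s^2)}$, and $(\alpha_i-t)^{-1}$ has norm at most
$6(1-|\alpha_i|^{-1})^{-4}$.
\end{proof}

We put $S=c_0s^4$, where the absolute integer constant $c_0$ is so large that
$|A|$ and $\Gamma$ are at most $2^{S/2}$. By enlarging $c_0$, we may also
assume that $S$ exceeds any given absolute constant, and we use this without
comment. Our parameters are
\begin{equation}\label{EqParam}
\begin{gathered}
  r=S^3,\qquad K=S^{15},\qquad H=S^{18},\qquad J=5H,\qquad W=4J^2,\\
  \eta=S^{-73},\qquad M=S^{152}.
\end{gathered}
\end{equation}
Note that $\eta\le1/(100W^2)$.

\subsection{Admissible vectors}

Let $\Cyc$ consist of the polynomial $t$ and all cyclotomic polynomials. If $g$
is a product of members of $\Cyc$, then $g(A)$ is nonsingular, and
$\Lambda/\Lambda g(A)$ has $|\det g(A)|$ elements.

\begin{defn}
For such $g$ and for $\chi\in\Lambda$, let $N_\chi(g)$ be the order of the
image of $\chi\Z[A]$ in $\Lambda/\Lambda g(A)$. We call $\chi$
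\emph{admissible} if $|\chi|\le2^{S/2}$ and
\[
  N_\chi(g)\ge M^{\deg g}\qquad\text{for all $g\in\Cyc$ with $\deg g\le r$.}
\]
\end{defn}

For example, $N_\chi(t)$ is the order of $\chi$ modulo $\Lambda A$. We have
\begin{equation}\label{EqSuper}
  N_\chi(g_1g_2)\ge N_\chi(g_1)\,N_\chi(g_2).
\end{equation}
Indeed, multiplication by $g_1(A)$ maps $\chi\Z[A]$ into itself, and it embeds
$\Lambda/\Lambda g_2(A)$ in the kernel of the projection
$\Lambda/\Lambda g_1(A)g_2(A)\to\Lambda/\Lambda g_1(A)$.

Up to and including Theorem \ref{ThmAdmissible}, we assume that an admissible
$\chi$ is given. For $x\in\R^n$ and $m\in\Z$, we write
\[
  h_m(x)=\chi A^{-m-1}x.
\]
Thus $h_m(Ax)=h_{m-1}(x)$. If $x\in\Z^n$, then $h_m(x)$ is an integer for
$m<0$, and $h_0(x)$ modulo $1$ depends only on the coset $x+A\Z^n$.

\section{A first digit set}

We will use two results from the literature.
\begin{enumerate}
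\item (Blanksby and Montgomery \cite{BM}.) If $p\in\Z[t]$ is monic and
irreducible of degree $k$, and $p\notin\Cyc$, then its Mahler measure
$\mu(p)=\prod_{p(\beta)=0}\max(1,|\beta|)$ is at least $1+1/(52k\log6k)$.
\item (H\aa stad \cite{Hastad}.) Let $L$ be a lattice of full rank in a
Euclidean space of dimension $k$, and let $y$ be a point of that space. There
is a nonzero linear form $\psi$, with $\psi(L)\subset\Z$, such that the
distance from $y$ to $L$ is at most $(6k^2+1)\|\psi(y)\|/|\psi|$. Here $|\psi|$
is the dual norm.
\end{enumerate}

\subsection{Bounded dual orbits}

Admissibility enters the construction only through the following lemma. Its
first step is the box principle, used as in the work of Thue and Pisot on the
fractional parts of powers.

\begin{lem}\label{LemDual}
Let $u_0,\dots,u_K\in\Lambda$ and $v_0,\dots,v_{K-1}\in\Z$ satisfy
$|u_i|\le4^S$, $|v_i|<M/r$, and
\begin{equation}\label{EqDual}
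  u_{i+1}=u_iA-v_i\chi .
\end{equation}
Then $u_0=0$ and $v_0=0$.
\end{lem}

\begin{proof}
We let polynomials act on sequences through the shift: if $g=\sum a_jt^j$, then
$(gu)_i=\sum a_ju_{i+j}$.

\emph{Step 1: a recurrence.} Put $E=K-r$. The $2^r$ subset sums of
$u_E,\dots,u_{E+r-1}$ take at most $(2r4^S+1)^n<2^r$ values. So there is a
polynomial $g\ne0$, of degree less than $r$ and with coefficients in
$\{0,\pm1\}$, such that $(gu)_E=0$. For $0\le i<E$ we have
\[
  (gu)_{i+1}=(gu)_iA-(gv)_i\chi,\qquad |(gv)_i|<M\le N_\chi(t).
\]
If $(gu)_{i+1}=0$, then $(gv)_i\chi\in\Lambda A$, which forces $(gv)_i=0$ and
then $(gu)_i=0$. By descending induction, both vanish for all $i<E$.

The leading coefficient of $g$ is $\pm1$. We may therefore replace $u$ and $v$
by infinite integer sequences annihilated by $g$, without changing the terms of
index less than $E$. The relation \eqref{EqDual} then holds for all $i\ge0$,
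because the difference of its two sides is annihilated by $g$ and begins with
$r$ zeros. Let $g_0$ be the monic generator of the annihilator of $u$ in
$\Q[t]$; it also generates the annihilator in $\mathbb{C}[t]$. It divides $g$,
so it lies in $\Z[t]$. As $\chi\ne0$, it suffices to prove that $g_0=1$.

\emph{Step 2: the monic irreducible factors of $g_0$ lie in $\Cyc$.} Let $p$ be
such a factor. For a root $\beta$ of $p$, let $w(\beta)$ be the sequence
obtained by applying $g_0/(t-\beta)$ to $u$. It is nonzero, and
$w_i(\beta)=\beta^iw_0(\beta)$. The roots of $g$ have absolute value at most
$2$, so the coefficients of $g_0/(t-\beta)$ have absolute sum at most $3^r$.
Taking $i=0$ and $i=K-2r$, we find
\[
  |w_0(\beta)|\,\max(1,|\beta|)^{K-2r}\le3^r4^S\le\exp(2r).
\]
Some coordinate of $w_0(\beta)$ is a nonzero element of $\Z[\beta]$, and its
conjugates are found by letting $\beta$ run through the roots of $p$. Their
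product is a nonzero integer. Hence
\[
  \log\mu(p)\le\frac{2r^2}{K-2r}<\frac1{r^2},
\]
since $K=r^5$. The theorem of Blanksby and Montgomery gives $p\in\Cyc$.

\emph{Step 3: a determinant.} Suppose that $g_0=\sum_{k=0}^\rho a_kt^k$ has
degree $\rho\ge1$. By Step 2 and \eqref{EqSuper}, we have
$N_\chi(g_0)\ge M^\rho$. Iterating \eqref{EqDual} gives
\[
  u_{i+k}=u_iA^k-\sum_{j=0}^{k-1}v_{i+j}\,\chi A^{k-1-j}.
\]
We multiply by $a_k$ and sum over $k$, to obtain
\[
  u_i\,g_0(A)=\sum_{j=0}^{\rho-1}v_{i+j}\,\chi\,p_j(A),
  \qquad\text{where }p_j=\sum_{k>j}a_kt^{k-1-j}.
\]
The $p_j$ are monic of degrees $\rho-1,\dots,0$. So the homomorphism
$\Z^\rho\to\Lambda/\Lambda g_0(A)$ that sends the $j$-th basis vector to
$\chi p_j(A)$ has an image of order $N_\chi(g_0)$. Its kernel contains every
row of the matrix $(v_{i+j})_{0\le i,j<\rho}$. The determinant of this matrix
is thus divisible by $N_\chi(g_0)$, while its absolute value is less than
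$(\rho M/r)^\rho\le M^\rho$. It must be $0$.

It follows that some $g_1\ne0$ in $\Q[t]$, of degree less than $\rho$,
satisfies $(g_1v)_i=0$ for $0\le i<\rho$. By \eqref{EqDual} we have $g_0v=0$,
and so $g_1v=0$ identically. Then $w=g_1u$ satisfies $w_{i+1}=w_iA$, whence
$0=(g_0w)_i=w_i\,g_0(A)$. Since $g_0(A)$ is nonsingular, we get $g_1u=0$. This
contradicts the definition of $g_0$.
\end{proof}

\subsection{Approximation by lattice points}

\begin{lem}\label{LemApprox}
For all $y\in\R^n$ and $c\in\R$, there is an $x\in\Z^n$ with
$|x-y|\le2^{SK}$ and
\[
  \|h_0(x-y)-c\|\le\eta,\qquad
  \|h_m(x-y)\|\le\frac{\eta}{(m+1)^3}\quad(m\ge1).
\]
\end{lem}

\begin{proof}
For $(x,p)\in\R^n\times\R^K$, with $p=(p_0,\dots,p_{K-1})$ and $p_m=0$ for
$m\ge K$, put
\[
  |(x,p)|_*^2=4^{-SK}|x|^2+\sum_{m\ge0}(m+1)^6\bigl(h_m(x)-p_m\bigr)^2 .
\]
This defines a Euclidean norm. It suffices to show that
$y^*=(y,(-c,0,\dots,0))$ is within distance $\eta$ of $\Z^n\times\Z^K$. Let
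$\psi$ be the linear form given by H\aa stad's theorem, and let
$B=25K^2/\eta$. As $6(n+K)^2+1\le25K^2$, we are done if the dual norm of $\psi$
is at least $B$. Suppose that it is smaller.

Write $\psi(x,p)=u_0x-\sum v_mp_m$, with $u_0\in\Lambda$ and $v_m\in\Z$, and
define $u_1,\dots,u_K$ by \eqref{EqDual}. Evaluating $\psi$ at the basis
vectors of $\R^K$ gives $|v_i|\le BK^3=25S^{148}<M/r$.

Next, fix $i\le K$ and $x\in\R^n$ with $|x|=1$. Put $p_m=h_m(A^ix)$ for $m<i$,
and $p_m=0$ otherwise. Then $\psi(A^ix,p)=u_ix$, while
\[
  |(A^ix,p)|_*\le1+\sum_{j\ge0}(i+j+1)^3\,|h_j(x)|
  \le1+(K+1)^3|\chi|\Gamma .
\]
Hence $|u_i|\le B\bigl(1+(K+1)^32^S\bigr)\le4^S$. By Lemma \ref{LemDual}, we
have $u_0=0$ and $v_0=0$. So $\psi(y^*)=0$, and H\aa stad's bound again gives
the result.
\end{proof}

We now define a digit set $\D_0$. The coset $A\Z^n$ is represented by $0$. In
every other coset, choose a vector $a$, apply the Lemma with $y=A^{-1}a$ and
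$c=0$, and take the digit $a-Ax=A(y-x)$. Then every $d\in\D_0$ satisfies
\begin{equation}\label{EqD0}
  |d|\le2^{S(K+1)},\qquad \|h_m(d)\|\le\eta/m^3\quad(m\ge1).
\end{equation}

Let $T_0$ be the dynamic mapping of $\D_0$, and let $\A_0$ be its attractor,
which contains $0$. Let $\Omega_R$ be the set of sums of $R$ elements of
$\A_0\cup(-\A_0)$. By \eqref{EqCycle} and \eqref{EqD0}, each $y\in\A_0$ has
$|y|\le2^{S(K+2)}$ and $\|h_m(y)\|\le\sum_{i\ge1}\eta/(m+i)^3$ for $m\ge0$.
Therefore every $e\in\Omega_{H+1}$ satisfies
\begin{equation}\label{EqOmega}
  |e|\le(H+1)2^{S(K+2)},\qquad
  \|h_m(e)\|\le\frac{2(H+1)\eta}{(m+1)^2}\quad(m\ge0).
\end{equation}

\subsection{Corrections}

Let $X=\{x\in\Z^n:|x|\le2^{S(K+5)}\}$. This set contains
$\A_0+\Omega_{H+1}$.

\begin{lem}\label{LemX}
The set $X$ has the following properties.
\begin{enumerate}
\item We have $|X|\le2^H$, and $T_0^j(X)\subset\A_0$ for all $j\ge2^H$.
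\item We have $X\cap A^J\Z^n=\{0\}$.
\item If $(y_\tau)$ is a periodic sequence in $\Z^n$ with
$y_{\tau+1}-T_0(y_\tau)\in\Omega_{H+1}$ for all $\tau$, then all $y_\tau$ lie
in $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{EqD0}, the $T_0$-orbit of a point of $X$ stays in the ball of
radius $2^{S(K+7)}$. This ball contains at most $2^H$ lattice points.

(ii) Suppose that $x=A^Jx'$ is a nonzero element of $X$, with $x'\in\Z^n$. The
lattice $L=\Z[A]x'$ has some rank $k\le n$, and covolume at least $1$ in its
real span. Since $A$ is expanding on this span, $A^JL$ has index at least $2^J$
in $L$. But $A^JL$ has the basis $x,Ax,\dots,A^{k-1}x$, so its covolume is at
most $(2^{S(K+5)+S^2})^S<2^J$. This is a contradiction.

(iii) Apply \eqref{EqCycle} with terms $a_\tau=d-Ae$, where $d\in\D_0$ and
$e\in\Omega_{H+1}$, and use \eqref{EqD0} and \eqref{EqOmega}.
\end{proof}

For $e\in\Z^n$, define $F_e:\Z^n\to\Z^n$ by
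\[
  F_e(0)=0,\qquad F_e(y)=T_0^J(y)+e\quad(y\ne0).
\]
We write $\nu(k)$ for the number of factors $2$ in $k$. The next lemma shows
that $J$ corrections suffice to lead all of $X$ to $0$. Its proof adapts the
doubling argument of Erd\H{o}s and R\'enyi \cite{ER} for random subset sums.

\begin{lem}\label{LemKill}
There exist $e_0,\dots,e_{J-1}\in\Omega_{H+1}$ such that the maps
$F_{e_{\nu(k)}}$, applied successively for $k=1,2,\dots,2^J-1$, send every
element of $X$ to $0$.
\end{lem}

\begin{proof}
The composite map is $G_J$, where $G_0$ is the identity and
$G_{i+1}=G_i\circ F_{e_i}\circ G_i$. We take $e_i=0$ for $i<H$. Then
$G_H=T_0^{J(2^H-1)}$ maps $X$ into $\A_0$, and permutes $\A_0$. Whatever
$e_i\in\Omega_{H+1}$ we choose later, we have $G_i(0)=0$ and
$G_i(X)\subset\A_0$ for all $i\ge H$, because $F_{e_i}(\A_0)\subset X$.

Since $|\Omega_{H+1}|\le2^H$, there is an $R$ with $1\le R\le H$ and
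$|\Omega_{R+1}|\le2|\Omega_R|$. For $i\ge H$, put
\[
  Z_i=\{y\in\Omega_R:G_i(y)=0\},\qquad\pi_i=|Z_i|/|\Omega_R|.
\]
Then $\pi_H\ge2^{-H}$ and $Z_i\subset Z_{i+1}$. Suppose that $G_i$ has been
defined, and choose $e_i$ uniformly at random in $\Omega_{R+1}$. Let
$y\in\Omega_R\setminus Z_i$, and put $y'=T_0^J(G_i(y))\in\A_0$. We have
$y\in Z_{i+1}$ whenever $e_i\in Z_i-y'$. As $Z_i-y'\subset\Omega_{R+1}$, this
happens with probability at least $\pi_i/2$. So we can fix $e_i$ in such a way
that
\[
  \pi_{i+1}\ge\pi_i+\tfrac12\pi_i(1-\pi_i).
\]
Unless $\pi_{i+1}=1$, this multiplies the ratio $\pi_i/(1-\pi_i)$ by at least
$(3-\pi_i)/(2-\pi_i)\ge3/2$. When finite, the ratio lies between $2^{-H}$ and
$2^H$. As $J-H=4H$ and $(3/2)^4>4$, we conclude that $\pi_J=1$.

Finally, let $x\in X$. There is a $y\in\A_0\subset\Omega_R$ with
$G_H(x)=G_H(y)$. The composition $G_J$ starts by applying $G_H$, so
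$G_J(x)=G_J(y)=0$.
\end{proof}

We fix these vectors $e_i$, and put $e_J=0$.

\section{Infinitely many digit sets}

\subsection{A counter}

The sequence $\nu(1),\nu(2),\dots$ records the lengths of the carries in a
binary counter. We now describe an automaton that runs such a counter, and
switches itself off when $0$ is reached. It has to work from any initial
condition; in other words, it must be self-stabilising in the sense of Dijkstra
\cite{Dijkstra}.

Fix $\lambda\in\{1,2\}$; this will be the length of the zero cycle. There are
$\lambda$ \emph{resting states}, numbered $0,\dots,\lambda-1$. The
\emph{working states} are the triples $(p,c,a)$ of integers with
$0\le c\le p<J$ and $a\in\{0,1\}$; we give them the next available numbers. We
identify each state $\sigma$ with its number, so that $0\le\sigma<W/2$.

Given a state $\sigma$ and two bits $z$ and $b$, we define a new state
$\sigma'$, a bit $z'$, and a correction $e\in\Omega_{H+1}$, as follows.
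\begin{enumerate}
\item Let $\sigma$ be a resting state. Then $z'=0$ and $e=0$. If $b=0$, then
$\sigma'=(\sigma+1)\bmod\lambda$; if $b=1$, then $\sigma'=(0,0,0)$.
\item Let $\sigma=(p,c,a)$. If $c=p$, put $z'=1-z$ and $c'=c+z$; if $c<p$, put
$z'=z$ and $c'=c$. Put $a'=\max(a,b)$, and
\[
  (\sigma',e)=\begin{cases}
    \bigl((p+1,c',a'),\,0\bigr)&\text{if }p<J-1,\\
    \bigl((0,0,0),\,e_{c'}\bigr)&\text{if }p=J-1\text{ and }a'=1,\\
    (0,\,0)&\text{if }p=J-1\text{ and }a'=0.
  \end{cases}
\]
\end{enumerate}

A \emph{run} is a sequence $(\sigma_\tau,z_\tau,y_\tau)_{\tau\in\Z}$ of states,
bits, and vectors in $\Z^n$, such that
\[
  \sigma_{\tau+1}=\sigma',\qquad z_{\tau+J}=z',\qquad
  y_{\tau+1}=T_0(y_\tau)+e .
\]
Here $(\sigma',z',e)$ is computed from $(\sigma_\tau,z_\tau,b_\tau)$, where
$b_\tau=0$ if $y_\tau\in A\Z^n$, and $b_\tau=1$ otherwise.

\begin{lem}\label{LemRun}
In a periodic run, $\sigma_\tau$ is a resting state, $z_\tau=0$, and
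$y_\tau=0$, for all $\tau$.
\end{lem}

\begin{proof}
By Lemma \ref{LemX}(iii), all $y_\tau$ lie in $X$. Each occurrence of a working
state belongs to a \emph{pass}, that is, a block of $J$ consecutive times
beginning in the state $(0,0,0)$. Suppose that a pass begins at time $\tau$.

If $y_\tau=0$, then $b=0$ throughout the pass. The pass ends with a transition
to the resting state $0$, still with $y=0$, and no working state occurs again.
This contradicts periodicity. So $y\ne0$ at the beginning of every pass.

By Lemma \ref{LemX}(ii), we then have $y_\tau\notin A^J\Z^n$. As $0\in\D_0$, it
follows that $b=1$ at some time in the pass, and so a new pass begins at time
$\tau+J$. Let $\kappa=\sum_{p=0}^{J-1}z_{\tau+p}2^p$. Rule (ii) adds $1$ to
$\kappa$ in binary, the carry being present as long as $c=p$. Thus the next
pass reads the number $\kappa+1$ modulo $2^J$, the final value of $c'$ is
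$\nu(\kappa+1)$, and
\[
  y_{\tau+J}=F_{e_{\nu(\kappa+1)}}(y_\tau).
\]
Consequently, some later pass reads $\kappa=0$. By Lemma \ref{LemKill}, we have
$y=0$ at the beginning of the pass that comes $2^J-1$ passes after that one.
This is a contradiction.

So all states are resting. Then all $z_\tau$ and $b_\tau$ are $0$, and
$y_\tau=A^Jy_{\tau+J}$ vanishes by Lemma \ref{LemX}(ii).
\end{proof}

\subsection{Building the counter into the digits}

\begin{thm}\label{ThmAdmissible}
If $A$ has an admissible vector, then it has infinitely many valid digit sets
containing $0$, and infinitely many valid digit sets without $0$.
\end{thm}

\begin{proof}
Lemma \ref{LemApprox}, with $y=0$, gives a vector $\gamma\in\Z^n$ such that,
writing $\theta=h_0(\gamma)$, we have
\begin{equation}\label{EqGamma}
  \Bigl\|\theta-\frac1{2W}\Bigr\|\le\eta,\qquad
  \|h_m(\gamma)\|\le\frac{\eta}{(m+1)^3}\quad(m\ge1).
\end{equation}
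Put $\varepsilon=1/(10W)$. Then
\begin{equation}\label{EqSep}
  \|k\theta\|\ge\frac1{2W}-W\eta>2\varepsilon\qquad(1\le k\le W).
\end{equation}
Call $d\in\D_0$ \emph{small} if $\|h_0(d)\|\le\varepsilon$. By \eqref{EqSep},
the vectors $d+(2\sigma+z)\gamma$, where $d$ is small, $\sigma$ is a state and
$z$ is a bit, are pairwise incongruent modulo $A\Z^n$. We represent the coset
of such a vector by the \emph{special digit}
\begin{equation}\label{EqSpecial}
  \Delta(\sigma,z,d)=d-Ae+(2\sigma+z)\gamma-2\sigma'A\gamma-z'A^J\gamma .
\end{equation}
Here $(\sigma',z',e)$ is computed from $(\sigma,z,b)$, where $b=0$ if $d=0$,
and $b=1$ otherwise. All other cosets keep their digits from $\D_0$. We call
these digits \emph{ordinary}, and assign to them the values $\sigma'=z'=0$. Let
$\D$ be the resulting digit set.

We claim that every $\Delta\in\D$ satisfies
\begin{equation}\label{EqTail}
  \bigl\|h_m(\Delta)+2\sigma'\theta\,\delta_{m,1}
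         +z'\theta\,\delta_{m,J}\bigr\|
  \le\frac{3W\eta}{m^2}\qquad(m\ge1),
\end{equation}
where $\delta$ is the Kronecker delta. For ordinary digits, this follows from
\eqref{EqD0}. For special digits, we use \eqref{EqD0}, \eqref{EqOmega} and
\eqref{EqGamma}, together with the inequality $m\le J(m-J+1)$ for $m>J$. They
show that the five terms of \eqref{EqSpecial} contribute errors of at most $1$,
$2(H+1)$, $W$, $W$ and $J^2$ times $\eta/m^2$, respectively. These five numbers
add up to at most $3W$, which proves the claim.

Now let $(x_\tau)$ be any cycle of the dynamic mapping of $\D$, and let
$\Delta_\tau$ be the digit of $x_\tau$. Define $\sigma_\tau$ to be the value
$\sigma'$ belonging to $\Delta_{\tau-1}$, and $z_\tau$ to be the value $z'$
belonging to $\Delta_{\tau-J}$. By \eqref{EqCycle}, we have
$h_0(x_\tau)=-\sum_{m\ge1}h_m(\Delta_{\tau-m})$. Summing \eqref{EqTail} gives
\begin{equation}\label{EqRead}
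  \bigl\|h_0\bigl(x_\tau-(2\sigma_\tau+z_\tau)\gamma\bigr)\bigr\|
  \le6W\eta\le\varepsilon-4\eta .
\end{equation}
So $x_\tau-(2\sigma_\tau+z_\tau)\gamma$ is congruent to a small
$d_\tau\in\D_0$. Therefore all digits in the cycle are special, and in fact
$\Delta_\tau=\Delta(\sigma_\tau,z_\tau,d_\tau)$. Put
\[
  y_\tau=x_\tau-2\sigma_\tau\gamma-\sum_{i=0}^{J-1}z_{\tau+i}A^i\gamma .
\]
When we substitute this and \eqref{EqSpecial} into
$x_\tau-\Delta_\tau=Ax_{\tau+1}$, all terms containing $\gamma$ cancel. What
remains is
\[
  y_\tau-d_\tau+Ae=Ay_{\tau+1},
\]
where $e$ is the correction belonging to $\Delta_\tau$. Thus $d_\tau$ is the
digit of $y_\tau$ in $\D_0$, and $y_{\tau+1}=T_0(y_\tau)+e$. This shows that
$(\sigma_\tau,z_\tau,y_\tau)$ is a periodic run. By Lemma \ref{LemRun}, we have
$x_\tau=2\sigma_\tau\gamma$, where $\sigma_\tau$ runs cyclically through the
resting states.

If $\lambda=1$, the only cycle is therefore $0\to0$, and the digit of the coset
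$A\Z^n$ is $0$. If $\lambda=2$, the only cycle is $0\to2\gamma\to0$, and the
digit of that coset is $-2A\gamma\ne0$. In both cases, $\D$ is valid.

It remains to find infinitely many digit sets. By \eqref{EqSep}, the digit
$d^*$ congruent to $-\gamma$ is ordinary. Lemma \ref{LemApprox}, with $y=0$ and
$c=2\eta$, gives a nonzero $\xi\in\Z^n$ with
$\sum_{m\ge0}\|h_m(\xi)\|\le4\eta$. For any $j\ge1$, replace $d^*$ in $\D$ by
$d^*+A^j\xi$, leaving $\D_0$ as it is. This increases the bound in
\eqref{EqRead} by at most $4\eta$, so it is still at most $\varepsilon$. The
rest of the argument is unchanged.
\end{proof}

\subsection{Polynomials and matrices}

As $p$ runs through the primes, we have
\begin{equation}\label{EqLimit}
  |\det\Phi_p(A)|^{1/(p-1)}
  =\prod_{i=1}^n\Bigl|\frac{\alpha_i^p-1}{\alpha_i-1}\Bigr|^{1/(p-1)}
  \longrightarrow q .
\end{equation}
Hence a bound $|\det g(A)|\ge Y^{\deg g}$ that holds for all cyclotomic $g$
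also holds for $g=t$.

\begin{thm}\label{ThmPoly}
There is an absolute constant $C$ with the following property. Let $f\in\Z[t]$
be monic and expanding, of degree $n$, and suppose that
\[
  |\Res(f,\Phi_m)|\ge\bigl(n+\log_2|f(0)|\bigr)^{C\varphi(m)}
  \qquad\text{for all }m\ge1 .
\]
Then $f$ has infinitely many valid digit sets containing $0$, and infinitely
many valid digit sets without $0$.
\end{thm}

\begin{proof}
Let $A$ be multiplication by $t$ on the basis $1,t,\dots,t^{n-1}$. The
coefficients of $f$ are at most $2^nq$ in absolute value, so we may take
$s=\lceil n+\log_2q\rceil$. As $n+\log_2q\ge2$, we have
$M=(c_0s^4)^{152}\le(n+\log_2q)^C$ for a suitable absolute $C$.

Let $\chi=(0,\dots,0,1)$. The rows $\chi,\chi A,\dots,\chi A^{n-1}$ form a
matrix with ones on the antidiagonal and zeros above it, so
$\chi\Z[A]=\Lambda$. Hence $N_\chi(g)=|\det g(A)|=|\Res(f,g)|$ for all
$g\in\Cyc$. By the hypothesis and \eqref{EqLimit}, the vector $\chi$ is
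admissible, and Theorem \ref{ThmAdmissible} applies.
\end{proof}

\begin{cor}\label{CorCircle}
The conclusion of Theorem \ref{ThmPoly} holds for every monic expanding
$f\in\Z[t]$ of degree $n$ such that $|f(z)|\ge(n+\log_2|f(0)|)^C$ whenever
$|z|=1$.
\end{cor}

\begin{proof}
Up to sign, $\Res(f,\Phi_m)$ is a product of $\varphi(m)$ values of $f$ on the
unit circle.
\end{proof}

\paragraph*{Examples.}
The theorem of Germ\'an and Kov\'acs requires $|\alpha_i|-1>1$ for each root
$\alpha_i$. For the Corollary, it is enough that the \emph{product}
$\prod_i(|\alpha_i|-1)$ be at least $(n+\log_2|f(0)|)^C$.

Next, let $p$ be any real polynomial of degree less than $n$, with $p(0)=1$ and
$|p(z)|\ge1/n$ for $|z|\le1$. Take $q=\lceil n^{C+2}\rceil$, round the
coefficients of $qp$ to the nearest integers, and add $t^n$. The resulting
polynomial $f$ has $|f(z)|\ge q/n-n$ for $|z|\le1$. For large $n$, it is
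therefore the base of a number system in dimension $n$ with only
$\lceil n^{C+2}\rceil$ digits.

Finally, for any expanding $f$, the Corollary applies to $(t-b)f$ for all
integers $b$ with $|b|$ large enough, even if $f$ itself has no valid digit
set.

\medskip

For a general matrix, $\Lambda$ need not be generated by a single vector over
$\Z[A]$. This costs a factor $n$ in the exponent.

\begin{thm}\label{ThmMatrix}
There is an absolute constant $C$ with the following property. Let $A$ be an
expanding $n\times n$ integer matrix, and let $s\ge\max(n,2)$ be an integer
such that the entries of $A$ are at most $2^s$ in absolute value. Suppose that
\[
  |\det\Phi_m(A)|\ge s^{Cn\varphi(m)}\qquad\text{for all }m\ge1 .
\]
Then $A$ has infinitely many valid digit sets containing $0$, and infinitely
many valid digit sets without $0$.
\end{thm}

\begin{proof}
Put $R=3r^2$, and choose $C$ so that $nRM<s^C$. We look for an admissible
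$\chi$ in $\{1,\dots,R\}^n$; all these vectors have $|\chi|\le2^{S/2}$. For
$g\in\Cyc$, call such a vector \emph{bad for $g$} if $N_\chi(g)<M^{\deg g}$.

Suppose that $n$ linearly independent vectors are bad for $g$. They span a
sublattice of index at most $(nR)^n$ in $\Lambda$, whose image in
$\Lambda/\Lambda g(A)$ has at most $M^{n\deg g}$ elements. Then
$|\det g(A)|\le(nRM)^{n\deg g}$, contrary to the hypothesis and
\eqref{EqLimit}. So the vectors that are bad for $g$ lie in a hyperplane, and
there are at most $R^{n-1}$ of them.

Since $m\le2\varphi(m)^2$, at most $2r^2+1<R$ members of $\Cyc$ have degree at
most $r$. Hence some $\chi$ is bad for none of them, and Theorem
\ref{ThmAdmissible} applies.
\end{proof}

\section{Bases without a valid digit set containing zero}

One might hope to replace the right hand side of \eqref{EqMain} by
$c^{\varphi(m)}$, for a constant $c$. The following examples show that this is
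impossible.

\begin{thm}\label{ThmSharp}
Let $\ell\equiv3\pmod4$ be a prime, and let $n=\ell+1$. There is a monic
irreducible expanding $f\in\Z[t]$ of degree $n$, with $|f(0)|<4n^3$, such that
\begin{enumerate}
\item $|\Res(f,\Phi_m)|\ge(\sqrt n/2)^{\varphi(m)}$ for all $m\ge1$, and
$f(1)=n/2$;
\item no integer matrix $A$ with $f(A)=0$ has a valid digit set containing $0$.
\end{enumerate}
In particular, Theorem \ref{ThmPoly} is false for every $C<1/2$.
\end{thm}

\begin{proof}
Let $P=1+\sum_jt^j$, where $j$ runs through the quadratic residues modulo
$\ell$ in $\{1,\dots,\ell-1\}$. Then $P(1)=n/2$. At the other $\ell$-th roots
of unity, the value of the quadratic Gauss sum gives
$P(\zeta)=(1\pm\sqrt{-\ell})/2$, which has absolute value $\sqrt n/2$. By
Bertrand's postulate, we can choose an integer $a\ge2\ell^3$ such that $a+1$ is
a prime below $4\ell^3$. Put
\[
  f=(1-t^\ell)(a-t)+P .
\]

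We claim that
\begin{equation}\label{EqDisc}
  |f(z)|\ge\ell^2\,|1-z^\ell|\qquad(|z|\le1).
\end{equation}
We may assume $z^\ell\ne1$. By partial fractions,
\[
  \frac{f(z)}{1-z^\ell}
  =a-z+\frac1\ell\sum_{\zeta^\ell=1}\frac{P(\zeta)}{1-z/\zeta}.
\]
Let $\zeta_0$ be an $\ell$-th root of unity nearest to $z$. All others are at
distance at least $\sin(\pi/\ell)\ge2/\ell$ from $z$, so their terms, together
with $-z$, have total absolute value at most $\ell^2$. Divide the equation by
$\omega=P(\zeta_0)/|P(\zeta_0)|$, and take real parts. The term of $\zeta_0$
becomes nonnegative, and $a/\omega$ has real part at least
$a/\sqrt n\ge2\ell^2$. This proves \eqref{EqDisc}.

At the $\ell$-th roots of unity we have $f=P\ne0$, so $f$ is expanding. Since
$f(0)=a+1$ is prime, and a monic expanding polynomial cannot have constant term
$\pm1$, it is irreducible. Assertion (i) follows from the values of $P$ when
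$m\in\{1,\ell\}$. For other $m$, it follows from \eqref{EqDisc}, because
$\Res(1-t^\ell,\Phi_m)$ is a nonzero integer.

For (ii), let $\D$ be a digit set containing $0$, and let $d\ne0$ be another
digit. We have $P(A)=(1-A^\ell)(A-a)$, so the vector $x=(A-a)d$ satisfies
\[
  x=P(A)d+A^\ell x .
\]
The coefficients of $P$ are $0$ or $1$, so $P(A)d$ is an expansion of length
$\ell$ with the digits $0$ and $d$. Hence $T^\ell(x)=x$. Moreover $x\ne0$,
because $x\equiv d$ modulo $A\Z^n$. Thus $T$ has a cycle other than $0\to0$,
and $\D$ is not valid.

The last assertion follows by letting $\ell\to\infty$.
\end{proof}

\paragraph*{Example.}
Taking $\ell=3$ and $a=58$ gives $f=t^4-58t^3+59$. A root $\alpha$ of $f$ has
all its conjugates outside the unit circle, and $1-\alpha$ has norm $2$. Yet no
order containing $\alpha$ has a valid digit set for the base $\alpha$ that
contains $0$.

\paragraph*{Remark.}
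The cycle in the last proof arises from a nonzero polynomial of degree less
than $\ell$, with coefficients $0$ and $1$, that lies in the ideal
$(f,t^\ell-1)$. Such a polynomial always excludes valid digit sets containing
$0$, and for $\ell=1$ this is the classical obstruction $f(1)=\pm1$. We do not
know whether every expanding $f$ with $|f(0)|\ge3$ that is free of these
obstructions has a valid digit set containing $0$.

\end{document}
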